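\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\numberwithin{equation}{section}
\newcommand{\fk}{\mathbf{k}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\cat}{\mathrm{cat}\,}
\newcommand{\core}{\mathrm{core}}
\newcommand{\act}{\mathrm{act}}
\newcommand{\tV}{\widetilde{V}}

\title{Golod complexes with moment-angle complexes of arbitrary category}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55M30 (13F55, 55P15)}
\keywords{Stanley-Reisner ring, Golod, Massey product, Lusternik-Schnirelmann category}

\begin{document}

\begin{abstract}
Iriye and Yano found a Golod complex whose moment-angle complex is not a suspension. We show that
the moment-angle complex of a Golod complex can have any positive Lusternik-Schnirelmann category,
integrally or at any given prime. This remains true for homotopy Golod complexes. More precisely, we determine
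all pairs formed by the category and the length of the longest stably essential product.
Our examples are Golod over every ring and have torsion free moment-angle complexes.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a simplicial complex with vertex set $[m]$, and let $\fk$ be a commutative ring.
The {\it Stanley-Reisner ring} $\fk[K]$ is the quotient of $\fk[v_1,\dots,v_m]$ by the monomials of the
non-faces of $K$. Its Koszul algebra $(\Lambda[u_1,\dots,u_m]\otimes\fk[K],d)$, with $du_i=v_i$, has homology
$\Tor^{\fk[v_1,\dots,v_m]}(\fk[K],\fk)$. One says that $K$ is {\it Golod} over $\fk$ if all products and
higher Massey products of classes of positive degree vanish in this homology \cite{G,GL}.
The link with topology is the {\it moment-angle complex}
\[
Z_K=\{z\in(D^2)^m\ |\ \{i\ |\ |z_i|<1\}\in K\}.
\]

\medskip
{\bf Theorem 1.1 (\cite{BBP,Fr}).} {\it There are isomorphisms of algebras
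\[
H^*(Z_K;\fk)\cong\Tor^{\fk[v_1,\dots,v_m]}(\fk[K],\fk)\cong\bigoplus_{I\subset[m]}\tilde H^{*-|I|-1}(K_I;\fk),
\]
where $K_I$ is the full subcomplex on $I$. The first respects Massey products. The product on the right is
induced by the inclusions $\iota_{I,J}:K_{I\sqcup J}\to K_I*K_J$.}
\medskip

Let $\cat X$ be the Lusternik-Schnirelmann category, normalized so that a point has category $0$. Then
\begin{equation}
\text{$Z_K$ is a suspension}\Longrightarrow\cat Z_K\leq1\Longrightarrow\text{$K$ is Golod}.
\end{equation}
Beben and Grbi\'c \cite{BG1} studied the conjecture that the second implication can be reversed, and proved it
after localization at primes that are large in terms of $K$. Iriye and Yano \cite{IY} disproved the conjecture.
Following \cite{IK19,IY}, a Golod complex is called {\it (stably) homotopy Golod} if all the maps
$\iota_{I,J}$ with $I,J\neq\emptyset$ are (stably) null homotopic. In the example of \cite{IY}, $Z_K$ is torsion free and
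one $\iota_{I,J}$ is stably the Hopf map. Later, Iriye and Kishimoto \cite{IK21} gave a two-dimensional counterexample,
which is Golod over all fields but not over $\Z/4$.

Both examples are $2$-primary, both arguments give only $\cat Z_K\geq2$, and both rest on an essential map
$\iota_{I,J}$. This leaves three questions. Is the category bounded on Golod complexes? What happens at odd primes?
Does the conjecture hold for homotopy Golod complexes? The last question has a positive answer for
$\frac m3$-neighbourly complexes \cite{BG2}.

To treat the three questions together, define the {\it stable length} $\ell(K)$ to be the largest $r$ for which
there are pairwise disjoint non-empty sets $I_1,\dots,I_r\subset[m]$ such that the inclusion
\[
\iota_{I_1,\dots,I_r}:K_{I_1\sqcup\dots\sqcup I_r}\to K_{I_1}*\dots*K_{I_r}
\]
is stably essential. If $K$ is not a simplex then $\ell(K)\geq1$. A Golod complex is stably homotopy Golod exactly when
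$\ell(K)\leq1$.

\medskip
{\bf Theorem 1.2 (\cite[\S3.2]{BG3}).} {\it For every $K$ one has $\ell(K)\leq\cat Z_K$.}
\medskip

Our main result is that Golodness imposes no further constraint on these two numbers.

\medskip
{\bf Theorem 1.3.} {\it For all integers $1\leq k\leq n$ there is a simplicial complex $K$ such that
\begin{enumerate}
\item $K$ is Golod over every commutative ring, and $H_*(Z_K;\Z)$ is torsion free;
\item $\ell(K)=k$;
\item $\cat Z_K=n$.
\end{enumerate}
For any given prime $p$, the same statement holds with {\rm(3)} replaced by $\cat(Z_K)_{(p)}=n$.
If $k=1$, then $K$ can be chosen so that for all disjoint non-empty $I,J$ one of $K_I$, $K_J$, $K_{I\sqcup J}$ is contractible.
In particular, $K$ is then homotopy Golod.}
\medskip

The case $k\geq2$ contains the main theorem of \cite{IY}. The case $k=1$ shows that a homotopy Golod complex can have a
moment-angle complex of any positive category. Our complexes are large, and we do not determine the least possible dimension
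or number of vertices.

Several ingredients come from earlier work. The idea of placing a homologically trivial map inside $\iota_{I,J}$ by Alexander
duality is due to Iriye and Yano. The construction in Definition 2.1 is modelled on the polarization of the tree ideals
of Postnikov and Shapiro \cite{PS}. Proving Golodness by finding Koszul cycles that multiply to zero is a standard method; see \cite{HH}.
Lemma 5.3.1 is a variant of Rudyak's estimate for the category weight of Massey products \cite{Ru}.
That trivial products need not force trivial Massey products was discovered by Katth\"an \cite{Ka}, whose examples are not Golod.

Section 2 describes the construction and reduces Theorem 1.3 to four statements, which are proved in Sections 3--6.

\section{Results}

Simplicial complexes are finite and contain $\emptyset$. Auxiliary complexes may have ghost vertices. We identify a complex with its
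realization and regard $\{\emptyset\}$ as $S^{-1}$. The full simplex on $V$ is $\Delta^V$, and its boundary is $\partial\Delta^V$.
A space or a pair is {\it torsion free} if its integral homology is.

The Koszul algebra is graded by $\mathbb N^m$, and its components of non-square-free multidegree are acyclic
\cite[\S3.2]{BP}. For a complex $Q$ on an index set $U$, let $C(Q)$ be the component of multidegree $U$ of the integral Koszul algebra.
It has the basis $u_{U-\sigma}v_\sigma$ $(\sigma\in Q)$, and up to signs and regrading it is the augmented cochain complex of $Q$.
The component of multidegree $I$ for $K$ is $C(K_I)$.

A {\it trivial Massey operation} on a homogeneous basis of the Koszul homology of positive degree assigns a chain
$\mu(b_1,\dots,b_r)$ to every finite sequence of basis elements, so that $\mu(b)$ is a cycle representing $b$ and
\begin{equation}
d\mu(b_1,\dots,b_r)=\sum_{s=1}^{r-1}\overline{\mu(b_1,\dots,b_s)}\,\mu(b_{s+1},\dots,b_r),
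\qquad \bar a=(-1)^{\deg a+1}a.
\end{equation}
If such an operation exists, all products and Massey products vanish \cite{GL}.

\medskip
{\bf Definition 2.1.} Let $T$ be a finite set of {\it colours}, and let $V_i$ $(i\in T)$ be disjoint non-empty finite sets.
Put $V_A=\bigcup_{i\in A}V_i$ and $V=V_T$. A {\it system} $P$ consists of a complex $P_A$ on $V_A$ for each $A\subset T$, such that
$(P_A)_{V_B}\subset P_B$ whenever $B\subset A$.

Fix $N\geq|T|$, and put
\[
\tV_A=V_A\times\{0,\dots,N\},\qquad M_A=V_A\times\{|A|,\dots,N\}.
\]
We call $h$ the {\it level} of $(x,h)$. A {\it generator} of colour set $A$ is a set
\[
M_A\cup(g\times\{0,\dots,N\})\qquad\text{with $g\subset V_A$ and $g\notin P_A$.}
\]
The complex $K(P)$ consists of the subsets of $\tV_T$ that contain no generator. It has no ghost vertices.
The sets $\tV_A$ with $A\neq\emptyset$ are called {\it principal}.
\medskip

For disjoint $A$ and $B$, the inclusion $P_{A\sqcup B}\subset P_A*P_B$ gives a product $C(P_A)\otimes C(P_B)\to C(P_{A\sqcup B})$.
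A {\it trivial Massey operation for $P$} is defined as above on bases of the groups $H(C(P_A))$, $A\neq\emptyset$, but only for
sequences with pairwise disjoint colour sets $A_1,\dots,A_r$. Its values lie in $C(P_{A_1\sqcup\dots\sqcup A_r})$.

\medskip
{\bf Theorem 2.2.} {\it Let $P$ be a system and $K=K(P)$.
\begin{enumerate}
\item For pairwise disjoint non-empty $A_1,\dots,A_r\subset T$ $(r\geq1)$, the map $\iota_{\tV_{A_1},\dots,\tV_{A_r}}$
is equivalent to an iterated suspension of the inclusion $P_{A_1\sqcup\dots\sqcup A_r}\to P_{A_1}*\dots*P_{A_r}$.
\item Let $I_1,\dots,I_r$ $(r\geq2)$ be pairwise disjoint non-empty sets with no $K_{I_t}$ contractible. If some $I_t$ is not principal,
then $K_{I_1\sqcup\dots\sqcup I_r}$ is contractible.
\item If all full subcomplexes of all $P_A$, and all pairs $(P_B,(P_A)_{V_B})$ with $B\subset A$, are torsion free, then $Z_K$ is torsion free.
\item If $Z_K$ is torsion free and $P$ has a trivial Massey operation, then every full subcomplex of $K$ is Golod over every commutative ring.
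\end{enumerate}}
\medskip

The next theorem turns lower bounds for the category into exact values. We write $K-v$ for the deletion of a vertex $v$.

\medskip
{\bf Theorem 2.3.} {\it If $K$ has no ghost vertices, then $\cat Z_K\leq\cat Z_{K-v}+1$. The same inequality holds for the localizations at any prime.}
\medskip

All the stable homotopy theory that we need is contained in the following statement.

\medskip
{\bf Proposition 2.4.} {\it For every prime $p$ and every $n\geq1$ there are complexes $G\subset G'$ on an index set $W$ such that
\begin{enumerate}
\item all full subcomplexes of $G$ and $G'$ are torsion free;
\item the inclusion $\theta:G\to G'$ is zero on reduced integral homology and cohomology;
\item the smash power $\theta^{\wedge n}$ is stably essential after localization at $p$.
\end{enumerate}}
\medskip

We now define the system behind Theorem 1.3. Fix $p$, $1\leq k\leq n$, and $G\subset G'$ as in Proposition 2.4. The colours are divided into
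{\it blocks}, $T=T_1\sqcup\dots\sqcup T_n$. Each block uses its own copy of $W$ and carries two systems $P^-\subset P^+$.

For $j\leq k$, the block $T_j$ has one colour, with index set $W$, and
\[
P^+_{T_j}=G',\qquad P^-_{T_j}=G.
\]
For $j>k$, it has two colours $\alpha,\beta$, with $V_\alpha=\{a_1,a_2\}\sqcup W$ and $V_\beta=\{b_1,b_2\}$.
Let $\langle x,y,\dots\rangle$ denote the discrete complex with the listed vertices, and let $\Gamma$ be the path
with consecutive vertices $a_1,b_2,a_2,b_1$. Put
\[
\begin{array}{lll}
P^+_\alpha=\langle a_1,a_2\rangle*G',&\quad P^+_\beta=\langle b_1,b_2\rangle,&\quad P^+_{\alpha\beta}=\Gamma*G',\\[3pt]
P^-_\alpha=\langle a_1\rangle*G',&\quad P^-_\beta=\langle b_1\rangle,&\quad P^-_{\alpha\beta}=\langle a_1,b_1\rangle*G.
\end{array}
\]
Note that $P^+_{\alpha\beta}$, $P^-_\alpha$ and $P^-_\beta$ are contractible.

For $\emptyset\neq A\subset T$, let $T_j$ be the {\it first block} of $A$, that is, the block of least index that meets $A$. Define
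\begin{equation}
P_A=P^+_{A\cap T_j}*P^-_{A\cap T_{j+1}}*\dots*P^-_{A\cap T_n}.
\end{equation}
This is a system, because $P^-\subset P^+$. Let $K=K(P)$, and let $K^{(k)}$ be its full subcomplex on $\tV_{T_1\cup\dots\cup T_k}$.

\medskip
{\bf Theorem 2.5.} {\it For $N$ sufficiently large, the following hold.
\begin{enumerate}
\item $Z_K$ is torsion free, and every full subcomplex of $K$ is Golod over every commutative ring.
\item $\ell(K)=\ell(K^{(k)})=k$. If $k=1$, then for all disjoint non-empty $I,J$ one of $K_I$, $K_J$, $K_{I\sqcup J}$ is contractible.
\item $\cat Z_{K^{(k)}}\leq k$ and $\cat(Z_K)_{(p)}\geq n$.
\end{enumerate}}
\medskip

{\bf Proof of Theorem 1.3.} Pass from $K^{(k)}$ to $K$ through full subcomplexes, adding one vertex at a time.
Every complex in this chain satisfies (1) and (2) of Theorem 1.3, and the last assertion if $k=1$.
Localization does not increase the category. So both the category and the $p$-local category are at most $k$ at the start and at least $n$ at the end.
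By Theorem 2.3 each rises by at most one at each step, and hence each takes the value $n$. \hfill$\Box$

\section{Proof of Theorem 2.2}

For $\sigma\subset\tV_T$, let $\core(\sigma)$ be the set of $x\in V$ with $\{x\}\times\{0,\dots,N\}\subset\sigma$.
Since $M_{A\cup B}\subset M_A\cup M_B$, there is a largest $A$ with $M_A\subset\sigma$. We denote it by $\act(\sigma)$.
The definition of a system gives
\begin{equation}
\sigma\in K\iff\core(\sigma)\cap V_{\act(\sigma)}\in P_{\act(\sigma)}.
\end{equation}

Call a complex on $\tV_A$ {\it monotone} if each of its minimal non-faces contains a vertex of level $0$, and contains $(x,h+1)$
whenever it contains $(x,h)$ with $h<N$. The complex $K$ is monotone. So are restrictions of monotone complexes to principal sets, and joins of monotone complexes.

Consider a set
\begin{equation}
I=\bigcup_{x\in V_A}\{x\}\times\{h_x,\dots,N\}\qquad\text{with $h_x=0$ for some $x$.}
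\end{equation}
Let $I^\circ$ be obtained from $I$ by removing all the vertices $(x,h_x)$. For $S\subset V_A$ put
$\sigma_S=I^\circ\cup\{(x,h_x)\ |\ x\in S\}$. For a monotone complex $L$, let
\[
L[I]=\{S\subset V_A\ |\ \sigma_S\in L\}.
\]
This is the link of the face $I^\circ$ in $L_I$.

\medskip
{\bf Lemma 3.1.} {\it The subcomplex $D$ of faces of $L_I$ that do not contain $I^\circ$ is contractible. Hence
$L_I\simeq L_I/D=\Sigma^{|I^\circ|}L[I]$, naturally with respect to inclusions of monotone complexes.}
\medskip

{\bf Proof.} The complex $D$ is covered by the $L_{I-w}$ with $w\in I^\circ$. Their intersections are the $L_{I-U}$ with
$\emptyset\neq U\subset I^\circ$. If $(x,h)\in U$, then no minimal non-face inside $I-U$ contains $(x,h_x)$, so $L_{I-U}$ is a cone.
The nerve theorem applies. \hfill$\Box$
\medskip

If $I\neq\emptyset$ is not a union of generators, then $K_I$ is a cone. A union of generators has the form (3.2). Moreover, if $h_x>0$, then
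\begin{equation}
h_x=|B|\quad\text{for some $B$ with $x\in V_B$ and $M_B\subset I$.}
\end{equation}

\medskip
{\bf Lemma 3.2.} {\it Let $I$ be a union of generators. If $0<h_x<|\act(I^\circ)|$ for some $x$, then $K_I$ is contractible.}
\medskip

{\bf Proof.} Adding $(x,h_x)$ to $\sigma_S$ does not change the core, since $h_x>0$.
The set $B=\act(\sigma_{S\cup\{x\}})$ contains $\act(I^\circ)$, so $|B|>h_x$ and $(x,h_x)\notin M_B$. Hence $B=\act(\sigma_S)$.
By (3.1), $K[I]$ is a cone with apex $x$. \hfill$\Box$
\medskip

{\bf Proof of Theorem 2.2.} (1) For $I=\tV_A$ we have $\act(\sigma_S)=A$ and $\core(\sigma_S)=S$. Thus $K[I]=P_A$.
Apply Lemma 3.1 to the source and the target of $\iota$.

(2) Each $I_t$ is a union of generators. Their colour sets are disjoint, as one sees at level $N$. Let $I$ be their union, and suppose that $I_1$
is not principal. Choose $x$ and $B$ as in (3.3) for $I_1$, and let $B'$ be the colour set of a generator in $I_2$.
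Since $|B\sqcup B'|$ exceeds both $|B|$ and $|B'|$, we have $M_{B\sqcup B'}\subset I^\circ$. So $|\act(I^\circ)|>h_x>0$, and Lemma 3.2 applies.

(3) By Theorem 1.1 and part (1), it suffices to show that $K[I]$ is torsion free when $I$ is a non-principal union of generators and $K_I$ is not contractible. Put
\[
A_h=\{i\in A\ |\ h_x\leq h\text{ for all }x\in V_i\},\qquad\tau=\{x\ |\ h_x=0\}.
\]
Let $e_1<\dots<e_r$ be the positive values of $h_x$. Put $E_s=\{x\ |\ h_x=e_s\}$, $B_s=A_{e_s}$ and $B_0=A_0$.
By (3.3), $|B_s|\geq e_s$. Strict inequality would give $M_{B_s}\subset I^\circ$, which Lemma 3.2 excludes.
So $|B_s|=e_s$, and $E_s\subset V_{B_s}$ by (3.3).

For $S\subset V_A$, let $s(S)$ be the largest $s\geq1$ with $E_s\subset S$, or $0$ if there is none. We claim that $\act(\sigma_S)=B_{s(S)}$.
Clearly $M_{B_{s(S)}}\subset\sigma_S$. Conversely, suppose $M_B\subset\sigma_S$, so that $B\subset A_{|B|}$. If $|B|<e_1$, then $B\subset B_0$.
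Otherwise let $s$ be maximal with $e_s\leq|B|$. Then $A_{|B|}=B_s$ has $e_s$ elements, so $B=B_s$, which forces $E_s\subset S$. This proves the claim.

Since $\core(\sigma_S)=S\cap\tau$, we obtain
\[
K[I]=\{S\ |\ S\cap\tau\in Q_{s(S)}\},\qquad Q_s=\{\rho\subset\tau\ |\ \rho\cap V_{B_s}\in P_{B_s}\}.
\]
Filter $K[I]$ by $s(S)$. For $s\geq2$, the chain complex of the $s$-th filtration quotient has the augmented chain complex of $\Delta^{E_1}$ as a tensor factor,
so it is acyclic. Thus $K[I]$ has the homology of
\[
(Q_1*\Delta^{E_1}\cup Q_0*\partial\Delta^{E_1})*\partial\Delta^{E_2}*\dots*\partial\Delta^{E_r},
\]
whose reduced homology is $H_*(Q_0,Q_1)$ up to a shift. If $\tau=V_{B_0}$, this pair is $(P_{B_0},(P_{B_1})_{V_{B_0}})$.
Otherwise $Q_0$ is a cone, and $Q_1$ is a cone or a full subcomplex of $P_{B_1}$. In each case the pair is torsion free.

(4) Identify $V$ with the vertices of level $0$. For $I=\tV_A$, multiplication by $v_{I^\circ}$ maps $C(P_A)$ isomorphically onto
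the cochains of $(K_I,D)$. So $C(P_A)\to C(K_I)$ is a quasi-isomorphism. These maps respect the products for disjoint colour sets.

Choose a multihomogeneous basis of the integral Koszul homology that extends the given bases in the principal multidegrees.
On sequences whose multidegrees are principal and pairwise disjoint, let $\mu$ be the given operation.
For any other sequence of length at least two, the total multidegree is either not square-free or covered by part (2). So that component
of the Koszul algebra is acyclic. By induction on the length, the right side of (2.1) is a cycle in that component, and we can solve for $\mu$.

This gives a multihomogeneous trivial Massey operation over $\Z$. It restricts to every full subcomplex. Since the homology is free,
tensoring with $\fk$ gives a trivial Massey operation over $\fk$. \hfill$\Box$

\section{Proof of Theorem 2.3}

For a simply connected CW-complex $Z$, we have $\cat Z_{(p)}\leq c$ if and only if $Z$ is covered by $c+1$ open sets on each of which
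$Z\to Z_{(p)}$ is null homotopic. Indeed, such a cover exists exactly when this map lifts to the $c$-th Ganea space of $Z_{(p)}$ \cite{CLOT}.
That space is simply connected and $p$-local, so a lift extends to a homotopy section over $Z_{(p)}$.
Moment-angle complexes without ghost vertices are simply connected. Hence the following argument proves both assertions.

Let $U_0,\dots,U_c$ be an open cover of $Z_{K-v}$ by sets that are null homotopic in $Z_{K-v}$, or in its localization.
Put $O_0=D^2-\{1\}$ and $O_1=D^2-\{-1\}$. Each $O_e$ contracts in $D^2$ to the point $1$ by a homotopy that keeps $O_e\cap S^1$ inside $S^1$.
Regard $Z_K$ as a subspace of $Z_{K-v}\times D^2$. This homotopy deforms $Z_K\cap(U_i\times O_e)$ within $Z_K$ into $U_i\times\{1\}$.
So each of these intersections is null homotopic in $Z_K$, or in its localization.

We finish as in the usual proof of the product inequality \cite{CLOT}. Take subordinate partitions of unity $\phi_i$ and $\psi_e$.
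For non-empty $R\subset\{0,\dots,c\}$ and $R'\subset\{0,1\}$, let $O_{R,R'}$ be the open subset of $Z_K$ on which every $\phi_i\psi_e$
with $(i,e)\in R\times R'$ is positive and larger than every $\phi_{i'}\psi_{e'}$ with $(i',e')\notin R\times R'$.
These sets cover $Z_K$, and each lies in some $U_i\times O_e$. Distinct sets with the same value of $|R|+|R'|$ are disjoint.
Grouping them by this value gives $c+2$ null homotopic open sets. \hfill$\Box$

\section{Preliminaries for the proof of Theorem 2.5}

\subsection{Proof of Proposition 2.4}

Let $\mathbb I$ be the Brown-Comenetz dual of the $p$-local sphere spectrum. It is $p$-local, and $\pi_0\mathbb I=\Z/p^\infty$.
We use the known fact that $BP\wedge\mathbb I=0$; see \cite[\S3]{Ra} and \cite[\S7]{HP}.
Since $MU_{(p)}$ is a wedge of suspensions of $BP$, it follows that $MU\wedge\mathbb I=0$.

Let $\varphi:F\to S^0$ be the fibre of the unit $S^0\to MU$. The spectrum $F$ has cells only in positive odd dimensions, finitely many in each.
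The map $\varphi\wedge\mathbb I$ is an equivalence, and hence so is $\varphi^{\wedge n}\wedge\mathbb I$.
A non-zero element of $\pi_0\mathbb I$ therefore comes from $\pi_0(F_0^{\wedge n}\wedge\mathbb I)$ for some finite skeleton $F_0$ of $F$.
Let $f$ be the restriction of $\varphi$ to $F_0$. Then $f^{\wedge n}$ is essential at $p$. The source and target of $f$ are torsion free,
and $f$ is zero on homology and cohomology for degree reasons.

Represent a suspension of $f$ by an inclusion of finite polyhedra, embed this pair in a Euclidean space, and take regular neighbourhoods.
This gives combinatorial manifolds with boundary $M'\subset M$ whose inclusion is equivalent to that suspension.
Regard both as complexes on the vertex set $W$ of $M$. They are torsion free, and the links of their non-empty faces are spheres or balls.
As $M$ is not contractible, $M\neq\Delta^W$. Define the Alexander duals
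\[
G=\{\sigma\subset W\ |\ W-\sigma\notin M\}\ \subset\ G'=\{\sigma\subset W\ |\ W-\sigma\notin M'\}.
\]
The full subcomplex $G_I$ is the Alexander dual of the link of $W-I$ if $W-I\in M$, and is $\Delta^I$ otherwise. The same holds for $G'$.
Alexander duality gives (1). Finally, $G$ and $G'$ are compatibly homotopy equivalent to the complements of $M$ and $M'$ in the sphere $\partial\Delta^W$.
So $\theta$ is, up to suspension, the Spanier-Whitehead dual of $f$. This gives (2) and (3). \hfill$\Box$

\subsection{Smash quotients}

Give $D^2$ the base point $1$. For a complex $L$ and a non-empty subset $I$ of its index set, let $Y_I(L)$ be the image of $Z_L$ in the smash product $(D^2)^{\wedge I}$.
Let $q_I:Z_L\to Y_I(L)$ be the projection. We use two facts from \cite{BBCG}; see also \cite{IK19}.
First, $Y_I(L)\simeq\Sigma^{|I|+1}L_I$, naturally with respect to inclusions of complexes. Second, $\Sigma q_I$ has a right homotopy inverse.

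For maps $\xi:X\to Y_1$ and $\omega:X\to Y_2$ into based spaces, write $\xi\cdot\omega$ for the map $z\mapsto\xi(z)\wedge\omega(z)$.
If $I$ and $J$ are disjoint, then $q_I\cdot q_J$ is the composite of $q_{I\sqcup J}$ with the inclusion
\[
Y_{I\sqcup J}(L)\subset Y_{I\sqcup J}(L_I*L_J)=Y_I(L)\wedge Y_J(L).
\]

\subsection{A secondary class}

Let $CX$ and $SX$ be the unreduced cone and suspension, with $CX$ based at the cone point. Suppose that we are given
\begin{itemize}
\item maps $f:X\to X'$, $\xi:X'\to Y_1$ and $\omega:X'\to Y_2$ of CW-complexes, with $Y_1,Y_2$ based and connected;
\item an extension $H:CX'\to Y_1\wedge Y_2$ of $\xi\cdot\omega$;
\item a based extension $H':CX\to Y_2$ of $\omega f$.
\end{itemize}
Then $(\xi\cdot\omega)f$ has two null homotopies, $H\circ Cf$ and $[z,t]\mapsto\xi f(z)\wedge H'[z,t]$.
Together they define a map $\gamma:SX\to Y_1\wedge Y_2$.

\medskip
{\bf Lemma 5.3.1.} {\it Let $g:U\to X$ be a map from an open subset of a polyhedron. If $fg$ is null homotopic, then so is $\gamma\circ Sg$.}
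\medskip

{\bf Proof.} Let $\Phi:CU\to X'$ extend $fg$. Since $CX'$ is contractible, $C(fg)$ is homotopic to $\Phi$ in $CX'$ relative to $U$.
So on the first cone of $SU$ we may replace $\gamma\circ Sg$ by $(\xi\Phi)\cdot(\omega\Phi)$.
On the second cone the map factors through the contractible space $Y_1\wedge CX$. There we may replace it, relative to $U$,
by $(\xi\Phi)\cdot(H'\circ Cg)$. The result has the form $\kappa_1\cdot\kappa_2$, where $\kappa_1$ is the folding map $SU\to CU$ followed by $\xi\Phi$.
As $\kappa_1$ is null homotopic, so is $\kappa_1\cdot\kappa_2$. \hfill$\Box$

\section{Proof of Theorem 2.5}

From now on $P$ is the system (2.2) and $K=K(P)$.

\subsection{$Z_K$ is torsion free}

We check the hypotheses of Theorem 2.2(3). A full subcomplex of $P_A$ is a join of graphs and of full subcomplexes of $G$ and $G'$, so it is torsion free.

For $\emptyset\neq B\subset A$, the inclusion $(P_A)_{V_B}\to P_B$ is a join of inclusions, one for each block meeting $B$.
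For a block $T_j$ with $j\leq k$, the inclusion is the identity or $\theta$. For $j>k$, it is the identity, or its source or target is contractible.
By the K\"unneth formula, the join is the identity or is zero on reduced homology. In both cases the pair is torsion free.

\subsection{$K$ is Golod}

By Theorem 2.2(4), it suffices to construct a trivial Massey operation for $P$. Call an element of $C(P^+_B)$, where $B\subset T_j$, {\it special} if it vanishes on $P^-_B$.

Since $\theta^*=0$ and $C(G')\to C(G)$ is onto, a basis of $\tilde H^*(G')$ is represented by cocycles $g$ that vanish on $G$.
For $j\leq k$ these are special. For $j>k$, let $x^*$ denote the cochain dual to a vertex $x$. The special cocycles
\[
\xi_g=a_2^*\otimes g\in C(P^+_\alpha),\qquad\omega=b_2^*\in C(P^+_\beta)
\]
represent bases of the cohomology, and $C(P^+_{\alpha\beta})$ is acyclic. In $C(\Gamma)$ we have $a_2^*b_2^*=\pm d(a_2^*+b_1^*)$. Hence
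\[
\xi_g\,\omega=\pm d\zeta_g,\qquad\zeta_g=(a_2^*+b_1^*)\otimes g.
\]
The cochain $\zeta_g$ is special because $g$ vanishes on $G$.

Call an element of $C(P_A)$ special if it has the form $e\otimes c$ with respect to (2.2), where $e$ is special and belongs to the first block of $A$.
Two special elements with disjoint colour sets and different first blocks have product zero. Indeed, in the product the later of these two blocks
is restricted to $P^-$.

By the K\"unneth formula, $H(C(P_A))$ has a basis represented by elements $e\otimes c$, where $e$ is one of the special cocycles above and $c$ is a cocycle.
These define $\mu$ on sequences of length one. Now take two of them with disjoint colour sets. If their first blocks differ, let $\mu$ be zero on the pair.
Otherwise they are $\xi_g\otimes c$ and $\omega\otimes c'$, in some order, and we let $\mu$ be $\pm\zeta_g\otimes cc'$, with the sign required by (2.1).
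Let $\mu$ be zero on all longer sequences.

For $r\geq3$, consider a term on the right of (2.1) whose two factors are both non-zero. Both factors are special, and one of them has the form $\pm\zeta_g\otimes cc'$.
That factor uses both colours of its first block, so the other factor has a different first block. The term is therefore zero, and (2.1) holds.

\subsection{The stable length is $k$}

For $A_t=T_t$ $(1\leq t\leq k)$, the inclusion in Theorem 2.2(1) is the join of the identity of $G'$ with $k-1$ copies of $\theta$.
It is stably essential because $\theta^{\wedge n}$ is. Thus $\ell(K)\geq\ell(K^{(k)})\geq k$.

Conversely, suppose that $r\geq2$ and that $\iota_{I_1,\dots,I_r}$ is stably essential. By Theorem 2.2(1) and (2), we have $I_t=\tV_{A_t}$, and neither the $P_{A_t}$ nor $P_A$ is contractible,
where $A=\bigsqcup_tA_t$. By (2.2), a colour set $B$ with $P_B$ not contractible has the following property:
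\begin{itemize}
\item[$(*)$] if $B$ meets $T_j$ with $j>k$, then $B$ contains exactly one colour of $T_j$ when $T_j$ is its first block, and both colours otherwise.
\end{itemize}
Let $T_{j_t}$ be the first block of $A_t$, and let $j_0=\min_tj_t$. By disjointness and $(*)$ for $A$, exactly one $t$ has $j_t=j_0$.

Suppose that $j_t>j_0$ and $j_t>k$. By $(*)$, $A$ contains both colours of $T_{j_t}$, while $A_t$ contains only one. The other lies in some $A_s$ with $s\neq t$,
and $(*)$ gives $j_s=j_t$. The contribution of this block to the inclusion $P_A\to P_{A_1}*\dots*P_{A_r}$ is then
\[
P^-_{\alpha\beta}\to P^+_\alpha*P^+_\beta.
\]
This factors through the contractible complex $P^+_{\alpha\beta}$. So the whole inclusion is null homotopic, a contradiction.

Hence all the $j_t$ are at most $k$. They are distinct, since these blocks have a single colour. Thus $r\leq k$, and $\ell(K)=k$.

Now let $k=1$, and suppose that none of $K_{I_1}$, $K_{I_2}$, $K_{I_1\sqcup I_2}$ is contractible. As above, $I_1$ and $I_2$ are principal, and we may assume $j_1<j_2$.
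Then $j_2>k$, and $(*)$ gives $j_1=j_2$ as before. This contradiction proves the last assertion of (2).

\subsection{The category}

The complex $K^{(k)}$ has $k|W|(N+1)$ vertices, and each of its non-faces has at least $s=|W|(N+1-k)$ elements.
So $Z_{K^{(k)}}$ contains the $(2s-1)$-skeleton of the ambient product of discs, and it is $(2s-2)$-connected.
The bound by dimension and connectivity \cite{CLOT} gives
\[
\cat Z_{K^{(k)}}\leq\frac{2k|W|(N+1)}{2|W|(N+1-k)-1},
\]
which is less than $k+1$ for large $N$.

It remains to prove $\cat(Z_K)_{(p)}\geq n$. Put $I_j=\tV_{T_j}$ and
\[
K_j=K_{I_j},\qquad L_j=\{\sigma\subset I_j\ |\ \core(\sigma)\in P^-_{T_j}\},\qquad L=L_1*\dots*L_n.
\]
These complexes are monotone, with $K_j[I_j]=P^+_{T_j}$ and $L_j[I_j]=P^-_{T_j}$. By (3.1) and (2.2) we have $L\subset K$.
Thus $Z_L=\prod_jZ_{L_j}$ lies in $Z_K$. Let $f_j$ be the composite $Z_{L_j}\subset Z_{K_j}\to(Z_{K_j})_{(p)}$.

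\medskip
{\bf Lemma 6.4.1.} {\it For each $j$ there are a $p$-local spectrum $E_j$ and a class $y_j\in E_j^0(Z_{L_j})$ with the following properties.
\begin{enumerate}
\item $y_j$ is the composite of $q_{I_j}$ with a stable map $Y_{I_j}(L_j)\to E_j$, and this map is equivalent to a suspension of $\theta$ followed by localization at $p$.
\item If $g:U\to Z_{L_j}$ is a map from an open subset of a polyhedron and $f_jg$ is null homotopic, then $g^*y_j=0$.
\end{enumerate}}
\medskip

{\bf Proof.} For $j\leq k$, take $E_j=\Sigma^\infty Y_{I_j}(K_j)_{(p)}$, and let $y_j$ be the localization of $q_{I_j}:Z_{K_j}\to Y_{I_j}(K_j)$ composed with $f_j$.
Then (1) follows from Lemma 3.1 and \S5.2, and (2) holds because $\pi_0E_j=0$.

Let $j>k$, and put $Y_\alpha=Y_{\tV_\alpha}(K_j)$ and $Y_\beta=Y_{\tV_\beta}(K_j)$. Consider the square of inclusions
\begin{equation}
\begin{CD}
Y_{I_j}(L_j)@>>>Y_{I_j}(K_j)\\
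@VVV@VVV\\
Y_\alpha\wedge Y_{\tV_\beta}(L_j)@>>>Y_\alpha\wedge Y_\beta.
\end{CD}
\end{equation}
Let $\Gamma'=\langle a_1,a_2\rangle*\langle b_1\rangle$, and let $\Gamma''=\langle a_1,a_2\rangle*\langle b_1,b_2\rangle$ be the $4$-cycle.
By Lemma 3.1 and \S5.2, the square (6.1) is equivalent to an iterated suspension of
\[
\begin{CD}
\langle a_1,b_1\rangle*G@>>>\Gamma*G'\\
@VVV@VVV\\
\Gamma'*G'@>>>\Gamma''*G'.
\end{CD}
\]
The upper right and lower left corners are contractible, so (6.1) determines a map $\psi:SY_{I_j}(L_j)\to Y_\alpha\wedge Y_\beta$.
We have $\Gamma\cup\Gamma'=\Gamma''$, and $\Gamma\cap\Gamma'$ deformation retracts onto $\langle a_1,b_1\rangle$.
Replacing $G'$ by $G$ in the two contractible corners does not change the homotopy push-out. That push-out is therefore $\Gamma''*G$,
and $\psi$ is equivalent to a suspension of $\theta$.

Apply \S5.3 to the inclusion $Z_{L_j}\to Z_{K_j}$, with $\xi=q_{\tV_\alpha}$ and $\omega=q_{\tV_\beta}$.
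Let $H$ come from a contraction of $Y_{I_j}(K_j)$, and let $H'$ come from a contraction of $Y_{\tV_\beta}(L_j)$, which is equivalent to a suspension of $\langle b_1\rangle$.
The two null homotopies pass through the two contractible corners of (6.1). Hence $\gamma\simeq\psi\circ Sq_{I_j}$.

Take $E_j=\Sigma^{-1}\Sigma^\infty(Y_\alpha\wedge Y_\beta)_{(p)}$. Since $\pi_0E_j=0$, there is a natural isomorphism $E_j^0(X)\cong\tilde E_j^1(SX)$ for non-empty $X$.
Let $y_j$ correspond to $\gamma$. Then (1) holds.

For (2), localize $Y_\alpha$ and $Y_\beta$ at $p$. They and their smash product are then simply connected and $p$-local, and
$Z_{K_j}\to(Z_{K_j})_{(p)}$ is a $\Z_{(p)}$-homology equivalence. By obstruction theory, $\xi$ and $\omega$ extend over $(Z_{K_j})_{(p)}$,
and $H$ extends compatibly over its cone. Now Lemma 5.3.1, applied to $f_j$, gives (2). \hfill$\Box$
\medskip

Suppose that $\cat(Z_K)_{(p)}<n$. Then $Z_K$ is covered by open sets $U_1,\dots,U_n$, each null homotopic in $(Z_K)_{(p)}$.
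Let $\pi_j:Z_L\to Z_{L_j}$ be the projection. The map $f_j\pi_j$ factors through $Z_K\to(Z_K)_{(p)}$, so it is null homotopic on $U_j\cap Z_L$.
By Lemma 6.4.1(2), $\pi_j^*y_j$ vanishes on $U_j\cap Z_L$. As these sets cover $Z_L$, we get
\[
y_1\times\dots\times y_n=0\quad\text{in }(E_1\wedge\dots\wedge E_n)^0(Z_L).
\]
By Lemma 6.4.1(1), this class is the composite
\[
\Sigma^\infty Z_L\to\Sigma^\infty Y_{\tV_T}(L)=\bigwedge_j\Sigma^\infty Y_{I_j}(L_j)\to\bigwedge_jE_j.
\]
The first map has a right inverse. The second is a suspension of $\theta^{\wedge n}$ followed by localization at $p$, and it is non-zero by Proposition 2.4.
So the class is non-zero. This contradiction proves $\cat(Z_K)_{(p)}\geq n$ and completes the proof of Theorem 2.5. \hfill$\Box$

\end{document}
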